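\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{algorithmic}

\title{Existence of Strongly Stable and Super-Stable Matchings\\ in Random Instances with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\Pstr}{P_{\rm str}}
\newcommand{\Psup}{P_{\rm sup}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
In the stable marriage problem with ties, each of $n$ men and $n$ women ranks the members of the other side and may be indifferent between some of them. A matching is {\em strongly stable} if no man and woman can leave their partners for each other so that one gains and neither loses. It is {\em super-stable} if they cannot do so without a loss to one of them. Such matchings need not exist. We determine the probability that they do, up to an error $o(1)$, when preferences come from independent uniform scores with $K\ge2$ possible values for men and $L\ge2$ for women. The result holds for all $K$ and $L$, and it answers a question of Olaosebikan and Manlove in the case of marriage instances. For $K=L$ there are two phase transitions. A strongly stable matching exists with high probability below $K=\sqrt{2n/\ln n}$, disappears above this value, and returns when $K$ passes $n^{3/2}$, where super-stable matchings appear as well. If only one side has ties, the threshold is $n\ln n$. We find the limiting probability inside each of the critical windows.
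\end{abstract}

\section{Introduction}

An instance of the stable marriage problem with ties consists of a set $A$ of $n$ men and a set $B$ of $n$ women. Every man $a$ gives every woman $b$ a score $x(a,b)$, and she gives him a score $y(a,b)$. Smaller scores are better, and persons who receive the same score from somebody form a {\em tie} on his or her list. For a perfect matching $M$ we write $x_a$ and $y_b$ for the scores that $a$ and $b$ give to their partners $M(a)$ and $M(b)$. A pair $(a,b)\notin M$ {\em blocks} $M$ if
\begin{equation}\label{block}
x(a,b)\le x_a \quad\mbox{and}\quad y(a,b)\le y_b ,
\end{equation}
and at least one of the inequalities is strict. The matching is {\em strongly stable} if no pair blocks it, and {\em super-stable} if no pair outside $M$ satisfies (\ref{block}). A super-stable matching is strongly stable, and it remains stable however the ties are broken.

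Without ties both notions reduce to ordinary stability, and a stable matching always exists \cite{GS}. With ties this is no longer true. Irving \cite{Irving} introduced the two notions and gave polynomial algorithms that decide existence. A faster algorithm for strong stability is due to Kavitha, Mehlhorn, Michail and Paluch \cite{KMMP}.

Our subject is how often these algorithms succeed. Olaosebikan and Manlove \cite{OM} investigated this experimentally for super-stability in student-project allocation, which contains the marriage problem as its basic case. They observed that solvable instances become rarer as the size and the density of ties grow, and are much more common when only the lecturers have ties. They left the probability of existence as an open theoretical question. Random instances with strict lists are well understood \cite{Wilson,Knuth,P89,P92}. The closest result for lists that are not strict is due to Pittel \cite{P19}. He showed that if every list is the partial order obtained by intersecting two or more random linear orders, then strongly stable matchings exist with super-exponentially small probability. To our knowledge, no threshold or limit law has been proved for lists with ties.

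We solve the problem for marriage instances in which all $2n^2$ scores are independent, with $x(a,b)$ uniform on $\{1,\dots,K\}$ and $y(a,b)$ uniform on $\{1,\dots,L\}$. The numbers $K,L\ge2$ may depend on $n$ in any way, and the value $\infty$ stands for uniformly random strict lists. We do not treat capacities, incomplete lists or sides of different sizes. Let $\Pstr$ and $\Psup$ be the probabilities that a strongly stable and a super-stable matching exists.

For coarse scores, by which we mean $KL\le 2n$, we prove in Section \ref{coarse} that
\[
\Pstr=\exp\left(-n\lambda^2e^{-2\lambda}\right)+o(1),\qquad \Psup=o(1),\qquad\mbox{where }\lambda=\frac n{KL}.
\]
For fine scores, $KL>2n$, the answer is a covering probability. Take a Poisson family of intervals in which the mean number of members containing $[u,v]$ is
\[
\frac{n}{2L}\cdot\frac{u^2}{v}+\frac{n^2}{2K}\cdot\frac{u}{v^2}.
\]
We prove in Section \ref{fine} that both $\Pstr$ and $\Psup$ are within $o(1)$ of the probability that this family fails to cover $[\ln n,\,n/\ln n]$. As a consequence, for fine scores they tend to $1$ if and only if
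\[
KL/n^3\to\infty\qquad\mbox{and}\qquad \min(K,L)/(n\ln n)\to\infty .
\]
When $K$ is much larger than $n$, the fraction of tied entries on a man's list is of order $n/K$. Thus the critical density of ties is $n^{-1/2}$ if both sides have equally many, and $1/\ln n$ if one side has none. For $K=L$ the probability $\Pstr$ goes from $1$ to $0$ and back to $1$ as $K$ grows.

The covering problem arises as follows. We let the men propose until the best strongly stable matching for them is reached. From time to time a tie creates a local obstruction, which lasts until a better proposal removes it. The process stops as soon as every woman has a proposal and no obstruction is present. We show that the lifetimes of the obstructions are asymptotically the Poisson intervals above.

\section{Preliminaries}\label{prel}

Throughout, $n$ is large, and {\em whp} means with probability $1-o(1)$. All error terms are uniform in $K$ and $L$. To prove such an estimate it is enough to consider subsequences on which the relevant parameters converge in $[0,\infty]$. We put
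\[
Q=KL,\qquad \alpha=n/L,\qquad \beta=n^2/K,\qquad g=\ln n .
\]
For a perfect matching $M$ let $S(M)=\sum_a x_a$. A set $Z$ of vertices on one side of a bipartite graph is {\em deficient} if its neighbourhood satisfies $|N(Z)|<|Z|$.

We need the following form of Poisson approximation.

\begin{theorem}[{\cite[Theorem 2]{AGG}}]\label{agg}
Let $(I_i)$ be finitely many indicator variables. For each $i$ let $N_i\ni i$ be a set of indices such that $I_i$ is independent of $(I_j)_{j\notin N_i}$. Put
\[
b_1=\sum_i\sum_{j\in N_i}\E I_i\,\E I_j,\qquad b_2=\sum_i\sum_{j\in N_i\setminus\{i\}}\E I_iI_j .
\]
Then $(I_i)$ is within total variation distance $4(b_1+b_2)$ of a family of independent Poisson variables with the same means.
\end{theorem}

The limit object is a random covering of the kind studied by Shepp \cite{Shepp}.

\begin{definition}
Let $\Pi(\alpha,\beta)$ be the Poisson process of open intervals $(s,t)$, $0<s<t$, with density $\alpha s/t^2+\beta/t^3$. By $\Phi$ we denote the probability that some point of $[g,n/g]$ lies in none of its intervals.
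\end{definition}

For $0<u\le v$, the mean number of intervals meeting $[u,v]$ is at most $\alpha v+\beta/u$. The mean number containing $[u,v]$ is
\[
\Lambda(u,v)=\frac{\alpha u^2}{2v}+\frac{\beta u}{2v^2}.
\]

\begin{observation}
It is enough to consider $L\le K\le n^4$.
\end{observation}
\begin{proof}
The probabilities $\Pstr$ and $\Psup$ are symmetric in $K$ and $L$. So is $\Phi$, by the substitution $v\mapsto n/v$. A side with at least $n^4$ score values has no ties with probability $1-O(1/n)$, and its lists are then uniformly random. Hence replacing a larger value by $n^4$ changes $\Pstr$ and $\Psup$ by $o(1)$. It adds $o(1)$ intervals meeting $[g,n/g]$ in expectation, so it also changes $\Phi$ by $o(1)$.
\end{proof}

We assume $L\le K\le n^4$ from now on, and define
\[
v_0=\max\left(\sqrt{\beta/\alpha},\,g\right),\qquad
\kappa=\alpha v_0=\max\left(\frac{n^{3/2}}{\sqrt{KL}},\ \frac{n\ln n}{L}\right).
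\]
Then $g\le v_0\le\sqrt n$. Also $\beta\le\kappa v_0$, with equality if $v_0>g$. For an integer $j$ we call $[2^jv_0,2^{j+1}v_0)$ the $j$-th {\em block}. If it meets $[g/2,\infty)$, then
\begin{equation}\label{dyadic}
\Lambda(2^jv_0,2^{j+1}v_0)=\frac{\kappa 2^j}{4}+\frac{\beta 2^{-j}}{8v_0}\ \ge\ \frac{\kappa 2^{|j|}}{16},
\end{equation}
because either $\beta=\kappa v_0$, or $v_0=g$ and $j\ge-1$.

\section{The Expected Number of Stable Matchings}

In this section we restrict the possible values of $S(M)$. The calculation is a discrete version of the integral method of Knuth \cite{Knuth} and Pittel \cite{P89,P92}. Let
\[
\psi(S)=(n-1)\left(\frac n{2S}+\frac S{2Q}-\frac nQ\right).
\]

\begin{lemma}\label{first}
Let $S\ge n$ and $h\ge0$ be integers.
\begin{enumerate}
\item The expected number of strongly stable matchings with $S(M)=S$ is at most $8Ke^{-\psi(S)}$.
\item The expected number of those in which $y_b>h$ for some $b$ is at most $8nKe^{-\psi(S)-h(S-K)/Q}$.
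\item For super-stable matchings, the first bound holds with the term $-n/Q$ omitted from $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $M$ and values $(x_a)$, $(y_b)$ with $\sum x_a=S$. These values occur with probability $Q^{-n}$. Given them, the pairs $(a,b)\notin M$ block independently, with probabilities $(x_ay_b-1)/Q$. Put $S_b=S-x_{M(b)}$. The probability that no pair containing $b$ blocks is at most $\exp(-y_bS_b/Q+(n-1)/Q)$.

For $z>0$ we have $\sum_{y\ge1}e^{-yz}=1/(e^z-1)\le e^{-z/2}/z$. Since $\sum_bS_b=(n-1)S$, summation over $(y_b)$ gives at most
\[
\exp\left(-\frac{(n-1)S}{2Q}+\frac{n(n-1)}{Q}\right)\prod_b\frac1{S_b}.
\]
Now $\prod_b S_b=S^n\prod_a(1-x_a/S)$, and $1-z\ge4^{-z}$ for $0\le z\le1/2$. At most one man has $x_a>S/2$. If there is one, then $S<2K$ and his factor is at least $1/(2K)$. Therefore $\prod_bS_b\ge S^n/(8K)$. There are $n!$ matchings, and the number of vectors $(x_a)$ is at most
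\[
\binom{S-1}{n-1}\le\binom Sn\le\frac{S^n}{n!}\exp\left(-\frac{n(n-1)}{2S}\right).
\]
This proves the first claim. Restricting the sum for one woman to $y>h$ multiplies it by $e^{-hS_b/Q}$, and $S_b\ge S-K$. This proves the second claim. For the third, replace $x_ay_b-1$ by $x_ay_b$.
\end{proof}

\begin{lemma}\label{local}
If $Q\le2n$, then $\Psup=o(1)$. If $Q>2n$, then whp every strongly stable matching $M$ satisfies
\begin{equation}\label{range}
\alpha r+\beta/r<g^2,\qquad\mbox{where }r=S(M)/K .
\end{equation}
If $Q>2n$ and $\kappa>g^4$, then $\Pstr=o(1)$.
\end{lemma}
\begin{proof}
There are at most $nK\le n^5$ values of $S$, and $n/(2S)+S/(2Q)\ge\sqrt{n/Q}$. So the first statement follows from Lemma \ref{first}(3).

If $Q>2n$, then $n/Q\le\sqrt{n/Q}/\sqrt2$. For $S=Kr$ this gives
\[
\psi(S)\ge(n-1)\left(1-\frac1{\sqrt2}\right)\left(\frac n{2S}+\frac S{2Q}\right)\ge\frac{\alpha r+\beta/r}{8}.
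\]
The expected number of strongly stable matchings violating (\ref{range}) is thus at most $8n^9e^{-g^2/8}=o(1)$.

Every perfect matching has $r\ge\sum_a\min_b x(a,b)/K$. This sum stochastically dominates a sum of $n$ independent minima of $n$ uniform variables on $[0,1]$, which has mean $n/(n+1)$ and variance at most $1/n$. So whp every perfect matching has $r\ge1/2$, and hence
\[
\alpha r+\beta/r\ge\max\left(2\sqrt{\alpha\beta},\ \alpha/2\right)\ge\kappa/(2g).
\]
For $\kappa>g^4$ this contradicts (\ref{range}).
\end{proof}

\section{Coarse Scores}\label{coarse}

In this section $Q\le2n$. We put $p=1/Q\le1/4$, $\lambda=np\ge1/2$ and $\mu=n\lambda^2e^{-2\lambda}$.

Let $D$ be the graph of the pairs with $x(a,b)=y(a,b)=1$. It is a random bipartite graph with edge probability $p$. A person is {\em isolated} if he or she has no edge in $D$. A {\em cherry} consists of two vertices of degree one in $D$ and their common neighbour. We show that isolated persons do no harm, and that cherries decide the outcome. Bollob\'as and Frieze \cite{BF} found the same obstruction to perfect matchings in random graphs of minimum degree one. The count of deficient sets below follows Erd\H os and R\'enyi \cite{ER}.

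\begin{lemma}\label{nocherry}
If $\mu=O(1)$, then whp there is a cherry or a strongly stable matching.
\end{lemma}
\begin{proof}
We have $\lambda\ge0.49\ln n$. Obtain $D'$ from $D$ by adding the pairs with scores $(x,y)=(2,1)$ at isolated men and the pairs with scores $(1,2)$ at isolated women.

The expected number of pairs of two isolated persons with both scores at most $2$ is at most $3n^2p(1-p)^{2n-2}=O(\mu/\lambda)=o(1)$. Assume that there is none. Then in a perfect matching of $D'$ isolated persons give their partners score $2$, and all others give score $1$. In a blocking pair somebody gains, so the pair contains an isolated person. If it contains exactly one, its scores must be $(1,1)$, which is impossible. Pairs with two have been excluded. Hence every perfect matching of $D'$ is strongly stable.

Suppose that $D'$ has no perfect matching. Take a smallest deficient set $Z$, over both sides, and let $k=|Z|$. Then $|N(Z)|=k-1$, and each vertex of $N(Z)$ has at least two neighbours in $Z$. The complement of $N(Z)$ on its side is deficient too, so $k\le(n+1)/2$.

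Case $k=1$. The expected number of such sets is at most $2n(1-2p)^n=O(\mu/\lambda^2)=o(1)$.

Case $k=2$. If neither member of $Z$ is isolated, we have a cherry. The expected number of the other sets is $O(n^3p^2(1-2p)^{n-1}(1-p)^{n-1})=O(\mu e^{-\lambda})=o(1)$.

Case $k\ge3$. An edge of $D'$ has one of three pairs of scores, and all edges of $D$ at $Z$ end in $N(Z)$. So the expected number of sets is at most
\[
2\binom nk\binom n{k-1}\left(\binom k2 9p^2\right)^{k-1}(1-p)^{k(n-k+1)}
\le2n\left(34\lambda^2e^{-\lambda(1-(k-1)/n)}\right)^k .
\]
The last bracket is at most $n^{-0.4}$ for $k\le n/10$, and at most $n^{-0.2}$ for $k\le(n+1)/2$. The sum over $k\ge3$ is $o(1)$.
\end{proof}

For the converse, let $D^+\supseteq D$ consist of the pairs $(a,b)$ with $x(a,b)=1$ for which no man $a'$ has $x(a',b)=1$ and $y(a',b)<y(a,b)$. A cherry with two men is {\em hard} if both have degree one in $D^+$. Hard cherries with two women are defined by exchanging the roles of the sides.

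\begin{lemma}\label{hard}
An instance with a hard cherry has no strongly stable matching.
\end{lemma}
\begin{proof}
Let $M$ be strongly stable and $(a,b)\in D$. Then $x_a=1$, as otherwise $(a,b)$ blocks. Moreover $(a,M(a))\in D^+$, as otherwise the man $a'$ from the definition of $D^+$ blocks with $M(a)$. So the two men of a hard cherry would have the same partner. The case of two women is symmetric.
\end{proof}

\begin{lemma}\label{count}
If $\mu\to\infty$, then whp there is a hard cherry. If $\mu\to\mu_0<\infty$, then whp all cherries are hard, and the probability that there is no cherry tends to $e^{-\mu_0}$.
\end{lemma}
\begin{proof}
The expected number of cherries is $2\binom n2np^2(1-p)^{2n-2}=O(\mu)$, which settles the case $\mu_0=0$. In the other cases $\lambda\le\ln n$, so $np^2=o(1)$ and this expectation is $(1+o(1))\mu$.

A given pair is in $D^+$ with probability
\[
\varphi=\sum_{y=1}^Lp\,(1-(y-1)p)^{n-1}=p\,(1+O(e^{-\lambda})).
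\]
In the same way, two given pairs at one woman are both in $D^+$ with probability $O(p^2)$. So for $j\le4$ a woman has no edge of $D^+$ to $j$ given men with probability $q_j=1-j\varphi+O(p^2)$. These events are independent for different women.

Let $X$ count the hard cherries with two men. Then
\[
\E X=\binom n2np^2q_2^{\,n-1}=(1+o(1))\,\frac\mu2\,\exp\left(O(\lambda e^{-\lambda})\right).
\]
Consider the ordered pairs of distinct such cherries. Disjoint pairs contribute at most $\binom n2^2n^2p^4q_4^{\,n-2}=(1+o(1))(\E X)^2$ to $\E X^2$. Any other pair shares its woman. Those with four men contribute $O(n^5p^4q_4^{\,n-1})=O((\E X)^2/n)$, and those with three contribute $O(n^4p^3q_3^{\,n-1})=O(\E X)$. If $\mu\to\infty$, then $\E X\to\infty$, and $X>0$ whp by Chebyshev's inequality.

Now let $0<\mu_0<\infty$. Then $\lambda\to\infty$ and $\E X\to\mu_0/2$, and the same holds for the other side. So the expected number of cherries that are not hard is $o(1)$. Finally we compute the $k$-th factorial moment of the number of cherries. Given $k$ disjoint cherries are present with probability $p^{2k}(1-p)^{2kn-O(1)}$, so disjoint tuples contribute $\mu_0^k+o(1)$. In any other tuple the cherries form disjoint stars, one of which has at least three leaves. A star with $j$ leaves contributes a factor $O(n(\lambda e^{-\lambda})^j)$, which is $O(1)$ for $j=2$ and $o(1)$ for $j\ge3$. Hence the number of cherries is asymptotically Poisson with mean $\mu_0$.
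\end{proof}

Lemmas \ref{local}--\ref{count} together give the first half of our result.

\begin{theorem}\label{thmcoarse}
If $K,L\ge2$ and $KL\le2n$, then $\Psup=o(1)$ and
\[
\Pstr=\exp\left(-n\lambda^2e^{-2\lambda}\right)+o(1),\qquad\mbox{where }\lambda=n/(KL).
\]
\end{theorem}

\section{Fine Scores}\label{fine}

We now analyse a variant of Irving's algorithm \cite{Irving} in which one man moves by one score at a time. It has an integer parameter $h\le L$. A pair is {\em admissible} if $y(a,b)\le h$.

Every man $a$ has a level $\ell(a)$. The {\em proposals} are the admissible pairs with $x(a,b)\le\ell(a)$, and the {\em score} of a proposal is $y(a,b)$. A proposal is {\em current} if $x(a,b)=\ell(a)$. It is {\em best} if no proposal to the same woman has a smaller score. The graph $H$ on $A\cup B$ consists of the best proposals to those women all of whose best proposals are current.

The algorithm is shown in Figure \ref{algo}. The set $Z$ exists by Hall's theorem. Choices are made by a fixed rule that looks only at the levels and the proposals. One increase of a level is called a {\em step}. A step may create any number of proposals, including none.

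\begin{figure}[ht]
\begin{algorithmic}[1]
\STATE $\ell(a)\leftarrow0$ for every man $a$
\WHILE{$H$ has no perfect matching}
\STATE choose an inclusion-minimal set $Z$ of men that is deficient in $H$, and a man $a\in Z$
\STATE if $\ell(a)=K$, report failure and stop
\STATE $\ell(a)\leftarrow\ell(a)+1$
\ENDWHILE
\STATE return a perfect matching of $H$
\end{algorithmic}
\caption{The proposal algorithm}\label{algo}
\end{figure}

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{correct}
If the algorithm returns a matching $M$, then $M$ is strongly stable and exactly $S(M)$ steps were made. If some strongly stable matching consists of admissible pairs, then the algorithm returns a matching.
\end{lemma}
\begin{proof}
In a returned matching $x_a=\ell(a)$ for all $a$, which gives the number of steps. A pair satisfying (\ref{block}) is a best proposal to $b$. It is current, since $b$ has an edge in $H$. So both inequalities are equalities, and the pair does not block.

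Now let $M$ be any strongly stable matching of admissible pairs. We show that $\ell(a)\le x_a$ always holds for all $a$, and that the inequality is strict for the chosen man. This excludes failure.

Assume the weak inequalities and let $Z_0=\{a\in Z:\ell(a)=x_a\}$. Take $a\in Z_0$ and $b=M(a)$. Then $(a,b)$ is a current proposal. Any other best proposal $(a',b)$ satisfies $y(a',b)\le y_b$ and $x(a',b)\le\ell(a')\le x_{a'}$. It does not block $M$, so all three inequalities are equalities. It follows that $(a,b)\in H$, and that every neighbour of $b$ in $Z$ belongs to $Z_0$. Hence
\[
|N(Z\setminus Z_0)|\le|N(Z)|-|Z_0|<|Z\setminus Z_0| .
\]
By the minimality of $Z$ we get $Z_0=\emptyset$, as required.
\end{proof}

\begin{lemma}\label{hold}
If $(a,b)$ is the only best proposal to $b$, then it is current and $a$ is not chosen.
\end{lemma}
\begin{proof}
The proposal has been the only best one ever since it was made, and it was current then. As long as it is current, $a$ is the only neighbour of $b$ in $H$. So removing $a$ from a deficient set leaves a deficient set. Thus $a$ is not chosen, and the proposal stays current.
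\end{proof}

\begin{definition}
A {\em clash} is a pair of proposals that are made in the same step, or that go to the same woman and have the same score. It {\em involves} the women who receive these proposals. It is {\em alive} at time $t$ if, after $t$ steps, both proposals have been made and both are best.
\end{definition}

The times at which a clash is alive form an interval, which we call its {\em lifetime}.

\begin{lemma}\label{stop}
Suppose that at some time no woman is involved in two clashes. Then $H$ has a perfect matching if and only if every woman has a proposal and no clash is alive. In this case the matching is super-stable.
\end{lemma}
\begin{proof}
Suppose that every woman has a proposal and no clash is alive. Then each woman has exactly one best proposal. These proposals are current by Lemma \ref{hold}. They come from different steps, and hence from different men. So $H$ is a perfect matching. A pair outside $H$ satisfying (\ref{block}) would be a second best proposal, so $H$ is super-stable.

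Conversely, let $H$ have a perfect matching. Then every woman has a proposal, and all best proposals are in $H$. So the alive clashes are exactly the pairs of adjacent edges of $H$. By assumption no edge belongs to two such pairs. An alive clash would therefore be a component of $H$ with three vertices, which is impossible.
\end{proof}

\subsection{Comparison with Independent Proposals}

In this subsection $Q>2n$ and $\kappa\le g^4$. Then
\[
L\ge nv_0/g^4\qquad\mbox{and}\qquad K\ge n^2/(v_0g^4)\ge n^{3/2}/g^4 .
\]
We set
\[
h=\min\left(L,\lceil Lg^6/v_0\rceil\right),\quad T=\lceil Kv_0g^3\rceil,\quad\delta=n^{-1/4},\quad\theta=\frac1{(1-\delta)Q}.
\]
We compare the first $T$ steps with a stream of independent proposals. For strict lists this idea goes back to Wilson \cite{Wilson}; see also \cite{Knuth,KMP}.

A {\em slot} is a pair $(t,b)$ with $1\le t\le T$ and $b\in B$. It lies in row $t$ and column $b$. We fill the slots independently. For each $y\in\{1,\dots,h\}$, a slot holds an {\em ideal proposal} to $b$ of score $y$ with probability $\theta$. Otherwise it is empty. Best proposals, clashes and lifetimes are defined for ideal proposals as before, with rows in place of steps. Put
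\[
d=Th\theta\le8g^9,\qquad \eta=nh\theta+T\theta\le 8g^{10}/n .
\]
Here $d$ is the expected number of ideal proposals to one woman. Given an ideal proposal, the expected number of others that clash with it is at most $\eta$.

\begin{lemma}\label{few}
The expected number of ideal clashes involving a given woman is at most $d\eta$. The expected number of ordered pairs of distinct ideal clashes involving a common woman is $o(1)$.
\end{lemma}
\begin{proof}
The first claim follows from the meaning of $d$ and $\eta$. Pairs of clashes with a common slot contribute at most $nd\eta^2$. Any other pair occupies four slots, with one slot of each clash in a common column. These pairs contribute at most $nd^2\eta^2$.
\end{proof}

We generate the run of the algorithm from the ideal proposals. Suppose that step $t$ raises man $a$ to level $j\le\delta K$. Call the slot $(t,b)$ {\em stale} if $a$ has already proposed to $b$. For any other $b$, all that is known about the scores of $(a,b)$ is that they lie outside $\{1,\dots,j-1\}\times\{1,\dots,h\}$. So, independently for all these women, $a$ proposes to $b$ with a given score $y\le h$ with probability
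\[
\theta_j=\frac1{Q-(j-1)h},\qquad\mbox{where }\ (1-\delta)\theta=\frac1Q\le\theta_j\le\theta .
\]
Give each slot an independent {\em coin}, uniform on $[0,1]$. An ideal proposal in row $t$ is {\em lost} if its slot is stale or its coin exceeds $\theta_j/\theta$. The other ideal proposals in this row become the proposals of step $t$. They have the correct conditional distribution.

Call a proposal {\em excellent} if its score is at most $f=\lfloor1/(4T\theta)\rfloor$. Note that $f\to\infty$ and $f\le h$. We {\em interrupt} the construction before step $t\le T$ in each of the following cases:
\begin{enumerate}
\item the first $t-1$ rows contain more than $g^{10}$ ideal proposals to some woman, or more than $n/2$ excellent ideal proposals;
\item the chosen man has already made more than $n/4$ proposals;
\item the chosen man has level $\lfloor\delta K\rfloor$.
\end{enumerate}
When the construction is interrupted, or the algorithm stops, or $T$ steps have been made, we draw the remaining scores from their conditional distribution. The resulting instance has the right law. In the next two lemmas we consider only the steps made during the construction.

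\begin{lemma}\label{nointerrupt}
Whp there is no interruption.
\end{lemma}
\begin{proof}
The numbers in case 1 are binomial, with means at most $8g^9$ and $n/4$. Case 2 requires a man who gives a score at most $\delta K$ to more than $n/4$ women. Both cases have probability $o(1)$ by Chernoff bounds.

For case 3, condition on the past at a moment when man $a$ is about to make a step. At least $n/4$ women have neither a proposal from $a$ nor an excellent ideal proposal. We have $f/Q\ge1/(5T)$ and $T\ge n$. So he makes an excellent proposal to one of these women with probability at least
\[
1-e^{-n/(20T)}\ge n/(40T).
\]
It is then her only best proposal. The conditional probability that a later row contains an excellent ideal proposal to her is at most $Tf\theta\le1/4$. By Lemma \ref{hold}, with conditional probability at least $n/(60T)$ the man is never chosen again.

Applying this to his steps in turn, we see that he causes case 3 with probability at most
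\[
\left(1-\frac n{60T}\right)^{\lfloor\delta K\rfloor}=\exp\left(-\Omega(n^{1/4}/g^3)\right),
\]
where we used $v_0\le\sqrt n$. It remains to sum over $a$.
\end{proof}

\begin{lemma}\label{lost}
Whp no ideal proposal to a woman involved in an ideal clash is lost. In that case, at every time during the construction, the real and the ideal clashes formed so far are the same, and the same ones are alive.
\end{lemma}
\begin{proof}
Call a slot {\em risky} if it is stale or its coin exceeds $1-\delta$. Lost proposals lie in risky slots. Whether $(t,b)$ is risky depends only on the coins and the first $t-1$ rows. By the interruption rules, the stale slots of a column are due to at most $g^{10}$ men, each making at most $\delta K\le\delta T$ steps. So, given the contents of all slots, the expected number of risky slots in a column is at most $\varepsilon T$, where $\varepsilon=2\delta g^{10}$.

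We count ordered pairs of slots $(\sigma,\sigma')$ that hold a clash, such that some occupied slot in the column of $\sigma$ is risky. There are three cases.

Case 1. The risky slot is neither $\sigma$ nor $\sigma'$. Condition on the contents of $\sigma$ and $\sigma'$. The content of any other slot is still independent of whether that slot is risky. So this case has conditional probability at most $\varepsilon Th\theta=\varepsilon d$. The expected count is at most $\varepsilon d\cdot nd\eta$.

Case 2. The slot $\sigma$ is risky, and $\sigma'$ is in the same or a later row. The contents of both slots are independent of whether $\sigma$ is risky. The expected count is at most $n\varepsilon T\cdot h\theta\cdot\eta=\varepsilon nd\eta$.

Case 3. The slot $\sigma$ is risky, and $\sigma'$ is earlier in the same column. Given that $\sigma'$ is occupied, the expected number of risky slots $\sigma$ is at most $\varepsilon T$. Each of them repeats the score of $\sigma'$ with probability $\theta$. The expected count is at most $nd\cdot\varepsilon T\theta\le\varepsilon nd\eta$.

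If the risky slot is $\sigma'$, the clash is counted with the order reversed. The total is $O(\delta g^{38})=o(1)$, which proves the first claim. Every real clash is an ideal one, and the women involved in ideal clashes have the same real and ideal proposals. The second claim follows.
\end{proof}

For an interval $I$, let $U(I)$ be the event that no ideal clash is alive at some integer time $t$ with $t/K\in I$. Define
\[
I^{\pm}=\left[\,\max\left(g\pm\sqrt g,\ v_0/g^3\right),\ v_0g^3\,\right].
\]

\begin{lemma}\label{sandwich}
We have $\Psup\ge\Pr(U(I^+))-o(1)$. If $\kappa\ge1/g$, then also $\Pstr\le\Pr(U(I^-))+o(1)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{few}, \ref{nointerrupt} and \ref{lost}, whp the criterion of Lemma \ref{stop} applies at all times up to $T$ that the algorithm reaches, with ideal clashes in place of real ones.

A woman without a proposal receives one in the next step with probability at least $h/Q$. Let $t_0$ be the first integer with $t_0/K\in I^+$. Then $t_0h/Q\ge g+\sqrt g$ if $h=L$, and $t_0h/Q\ge g^3$ otherwise. So the probability that $t_0$ steps are made and some woman still has no proposal is $o(1)$. Up to an event of probability $o(1)$, the event $U(I^+)$ therefore forces the algorithm to return a matching within $T$ steps. By Lemma \ref{stop} this matching is super-stable.

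Now let $\kappa\ge1/g$. By (\ref{range}), whp every strongly stable matching has $r<v_0g^3$, and also $r>v_0/g^3$ if $v_0>g$. We claim that whp all these matchings consist of admissible pairs. This is trivial for $h=L$. Otherwise $v_0>g^6$, so $r>v_0/g^3\ge2$ and
\[
h(S-K)/Q\ge g^6r/(2v_0)\ge g^3/2 .
\]
As $\psi\ge0$, the claim follows from Lemma \ref{first}(2).

Thus, by Lemma \ref{correct}, whp either there is no strongly stable matching, or the algorithm returns one at time $t=Kr\le T$. In the latter case no clash is alive at time $t$, and every woman has a proposal. Since $h\theta\le1/((1-\delta)K)$, each column is empty in its first $\lfloor K(g-\sqrt g)\rfloor$ rows with probability at least $(1-o(1))e^{\sqrt g}/n$. The columns are independent, so whp one of them is, and then $r\ge g-\sqrt g$. Hence $r\in I^-$.
\end{proof}

\subsection{Lifetimes of Clashes}

\begin{lemma}\label{poisson}
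If $Q>2n$ and $\kappa\le g^4$, then $\Pr(U(I^+))$ and $\Pr(U(I^-))$ both equal $\Phi+o(1)$.
\end{lemma}
\begin{proof}
For each pair of slots and each nonempty interval of $\{1,\dots,T\}$, take the indicator that the slots hold an ideal clash with this lifetime. It depends only on the columns of the two slots. We apply Theorem \ref{agg}, with two indices being neighbours if they have a common column. By Lemma \ref{few}, $b_1\le n(d\eta)^2=o(1)$ and $b_2=o(1)$. So we may replace the lifetimes by a Poisson family of integer intervals with the same means.

Let $s\le t$ be integers between $K\max(g/2,v_0/g^3)$ and $T$. The mean number of lifetimes containing $s$ and $t$ is
\[
n\binom s2\sum_{y=1}^h\theta^2\bigl(1-(y-1)\theta\bigr)^{t-2}
+s\binom n2\left(\sum_{y=1}^h\theta\bigl(1-(y-1)\theta\bigr)^{t-1}\right)^2 .
\]
The first term counts clashes within a column, and the second counts clashes within a row. We have $t\theta=o(1)$ and $th\theta\ge g/2$. So for $m\in\{t-1,t-2\}$,
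\[
\sum_{y=1}^h\theta\bigl(1-(y-1)\theta\bigr)^m=\int_0^{h\theta}(1-z)^m\,dz+O(\theta)=\frac{1+o(1)}t .
\]
Uniformly in $s$ and $t$, the mean is therefore
\begin{equation}\label{mean}
(1+o(1))\left(\frac{ns^2}{2Qt}+\frac{n^2s}{2t^2}\right)=(1+o(1))\,\Lambda(s/K,t/K).
\end{equation}

Divide all integer times by $K$. Each of the three probabilities in the lemma is now, up to $o(1)$, the probability that a Poisson family leaves a point of a window uncovered. The windows are $I^+$, $I^-$ and $[g,n/g]$. In the first two, only multiples of $1/K$ count as points, and the points named below are rounded accordingly. We pass to a subsequence on which $\kappa$, $\beta/v_0$ and $g/v_0$ have limits $\kappa_0$, $\kappa_1$ and $w$.

If $\kappa_0=0$, all three probabilities tend to $1$. Indeed, the point $2v_0$ lies in every window, and $\Lambda(2v_0,2v_0)\le2\kappa$.

By (\ref{dyadic}) and (\ref{mean}), the part of a window in the $j$-th block lies in a single interval of the family, except with probability at most $\exp(-\kappa2^{|j|}/20)$. Summing over $j$ shows that all three probabilities tend to $0$ if $\kappa_0=\infty$.

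Let $0<\kappa_0<\infty$, and divide times further by $v_0$. By the same bound, intersecting the windows with $[2^{-J},2^J]$ causes an error that tends to $0$ as $J\to\infty$, uniformly for large $n$. For fixed $J\ge1$ the three truncated windows converge to $W=[\max(w,2^{-J}),2^J]$. Take a grid of small mesh $2^{-m}$ and consider two events:
\begin{itemize}
\item $E_m$: some grid point in the interior of $W$ is uncovered;
\item $E'_m$: some closed grid cell meeting $W$ is not contained in a single interval.
\end{itemize}
For large $n$, the event that a truncated window has an uncovered point contains $E_m$ and is contained in $E'_m$.

Both events concern a finite set of grid points. Classify the intervals by the first and last of these points that they contain. The sizes of the classes are independent Poisson variables, and they determine $E_m$ and $E'_m$. Their means follow by inclusion--exclusion from the mean numbers of intervals containing two given grid points. So by (\ref{mean}), the probabilities of $E_m$ and $E'_m$ converge, for each of our families, to their probabilities for $\Pi(\kappa_0,\kappa_1)$.

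In $\Pi(\kappa_0,\kappa_1)$, almost surely only finitely many intervals meet $W$, and their ends differ from each other and from the ends of $W$. If they cover $W$, then $E'_m$ fails for all large $m$ by compactness. If they do not, the uncovered part of $W$ contains an interval of positive length, and $E_m$ holds for all large $m$. Let $m\to\infty$ and then $J\to\infty$. All three probabilities converge to the probability that $\Pi(\kappa_0,\kappa_1)$ leaves a positive point of $[w,\infty)$ uncovered.
\end{proof}

If $\kappa>g^4$, then $\Pstr=o(1)$ by Lemma \ref{local}, and $\Phi=o(1)$ by (\ref{dyadic}). If $\kappa\le g^4$, Lemmas \ref{sandwich} and \ref{poisson} give $\Psup\ge\Phi-o(1)$. They also give $\Pstr\le\Phi+o(1)$ when $\kappa\ge1/g$. When $\kappa<1/g$ the last inequality is trivial, because $\Phi\ge e^{-\Lambda(v_0,v_0)}\ge e^{-\kappa}$. Since $\Psup\le\Pstr$, we have the second half of our result.

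\begin{theorem}\label{thmfine}
If $2\le K,L\le\infty$ and $KL>2n$, then $\Pstr=\Phi+o(1)$ and $\Psup=\Phi+o(1)$.
\end{theorem}

\section{Thresholds}

It remains to read the thresholds off the two formulas. The event that a given block lies in a single interval is increasing. So (\ref{dyadic}) and the Harris inequality for Poisson processes \cite{LP} give the upper bound in
\begin{equation}\label{phibounds}
e^{-\kappa}\le\Phi\le1-\prod_{j\in\mathbb Z}\left(1-e^{-\kappa2^{|j|}/16}\right).
\end{equation}
The product is positive for every $\kappa>0$, increases with $\kappa$, and tends to $1$. The reduction to $K,L\le n^4$ changes $\kappa$ by $o(1)$. Hence Theorem \ref{thmfine} yields the following.

\begin{theorem}
Let $2\le K,L\le\infty$ and $KL>2n$, and put
\[
\kappa=\max\left(\frac{n^{3/2}}{\sqrt{KL}},\ \frac{n\ln n}{\min(K,L)}\right).
\]
Each of $\Pstr$ and $\Psup$ tends to $1$ if and only if $\kappa\to0$, and tends to $0$ if and only if $\kappa\to\infty$. In particular, if the men have strict lists, the threshold for $L$ is $n\ln n$.
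\end{theorem}

For $K=L$ we have $v_0=\sqrt n$ and $\kappa=\beta/v_0=n^{3/2}/K$. Let $F(c)$ be the probability that $\Pi(c,c)$ does not cover $(0,\infty)$. The proof of Lemma \ref{poisson} shows that $\Phi\to F(c)$ when $\kappa\to c\in(0,\infty)$. By (\ref{phibounds}), $e^{-c}\le F(c)<1$. Combining this with Theorem \ref{thmcoarse}, we obtain the whole picture for equal scales.

\begin{theorem}
Let $K=L\ge2$ and fix $\epsilon>0$.
\begin{enumerate}
\item If $K\le(1-\epsilon)\sqrt{2n/\ln n}$, then $\Pstr\to1$ and $\Psup\to0$.
\item If $n/K^2-\frac12\ln n-\ln\ln n\to c\in\mathbb R$, then $\Pstr\to\exp(-e^{-2c}/4)$ and $\Psup\to0$.
\item If $K\ge(1+\epsilon)\sqrt{2n/\ln n}$ and $K=o(n^{3/2})$, then both probabilities tend to $0$.
\item If $n^{3/2}/K\to c\in(0,\infty)$, then both tend to $F(c)\in(0,1)$.
\item If $K/n^{3/2}\to\infty$, then both tend to $1$.
\end{enumerate}
\end{theorem}

\end{document}
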